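\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
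\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Limit shapes of initial ideals of generic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic form of the Moreno-Soc\'ias conjecture for any fixed number of generic forms of equal degree $d$ in any fixed number of variables, in characteristic zero. We show that the staircase of the reverse lexicographic initial ideal, rescaled by $d$, converges to an explicit region, and that the conjectured ideal has the same limit. The main step is to prove that each power of a general linear form has maximal rank, except possibly between graded pieces whose dimensions agree to leading order.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The reverse lexicographic order has been the standard choice for computing with homogeneous ideals since the work of Bayer--Stillman \cite{BS}. Nevertheless, the outcome of the computation is not known for generic input. Let $I\subset S=\bC[x_1,\dots,x_n]$ be generated by generic forms of degrees $d_1,\dots,d_r$. Moreno-Soc\'ias \cite{MS} conjectured that $\ini(I)$ is \emph{almost reverse lexicographic}: together with a minimal generator, it contains every larger monomial of the same degree. Pardue \cite{Pa} showed that this conjecture implies that of Fr\"oberg \cite{Fr}, according to which the Hilbert series of $S/I$ is $\prod_i(1-z^{d_i})/(1-z)^n$, truncated at its first non-positive coefficient. There is a unique almost reverse lexicographic ideal $J$ such that $S/J$ has this series \cite[Cor.~6]{Pa}, so the prediction is that $\ini(I)=J$.

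The Moreno-Soc\'ias conjecture is known for $n\le 3$ \cite{AJL,MS,Ci}, for some special sequences of degrees \cite{CP,CG}, and in cases accessible by computer. See \cite{JLMO,KY} for recent criteria and an account of its status. Fr\"oberg's conjecture is known for $n\le3$ \cite{Fr,An}, for $r\le n+1$ \cite{St} and, as reported in \cite{JLMO}, for $n=4$. For forms of equal degree $d$ there are further results below degree $2d$ and for many forms \cite{HL,Ne,BDL}. To our knowledge, for arbitrary $n$ and $r$ it was not known whether $\ini(I)$ and $J$ agree even to leading order as $d\to\infty$.

In the present work we prove that they do. We assume throughout that $d_1=\dots=d_r=d$ and that $r\ge n$. The second assumption loses nothing --- see Remark~\ref{R:fewforms}. The limit is described by the splines
\begin{equation}\label{E:spline}
 F_{m,r}(x)=\frac1{(m-1)!}\sum_{j=0}^r(-1)^j\binom rj(x-j)_+^{m-1},\qquad 1\le m\le r.
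\end{equation}
Put $z_1=1$, and for $m\ge2$ let $z_m$ be the smallest positive zero of $F_{m,r}$. By Proposition~\ref{P:splines}, $F_{m,r}$ is strictly increasing on $[0,z_{m-1}]$ and strictly decreasing on $[z_{m-1},z_m]$. For $0\le y\le z_{m-1}$, define $e_m(y)\in[z_{m-1},z_m]$ by
\[
 F_{m,r}(e_m(y))=F_{m,r}(y),
\]
and put $e_m(y)=z_{m-1}$ for $y\ge z_{m-1}$. Let $e_1$ be the constant function $1$. Finally, for a monomial $u=x_1^{a_1}\cdots x_n^{a_n}$, write $y_m(u)=(a_1+\dots+a_m)/d$ and $y_0(u)=0$.

\begin{introthm}[= Theorem~\ref{T:shape} + Proposition~\ref{P:predicted}]\label{T:A}
Fix $r\ge n$ and $\epsilon>0$. For all sufficiently large $d$, the following hold for every monomial $u$.
\begin{enumerate}
\item If $y_m(u)\le e_m(y_{m-1}(u))-\epsilon$ for all $m$, then $u$ lies in neither $\ini(I)$ nor $J$.
\item If $y_m(u)\ge e_m(y_{m-1}(u))+\epsilon$ for some $m$, then $u$ lies in both $\ini(I)$ and $J$.
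\end{enumerate}
In particular, only $o(d^n)$ monomials lie in one of $\ini(I)$ and $J$ but not in the other.
\end{introthm}

For comparison, the number of monomials outside either ideal is of exact order $d^n$. Theorem~\ref{T:A} is stronger than convergence in volume, since it also excludes thin spikes in the staircase. Its proof locates every leading monomial of the reduced Gr\"obner basis up to $o(d)$ --- see Corollary~\ref{C:generators}.

Almost reverse lexicographic ideals are closely related to the strong Lefschetz property \cite{CP,HW,Pa}. We deduce Theorem~\ref{T:A} from the following approximation to that property for $A=S/I$.

\begin{introthm}[= Theorem~\ref{T:lefschetz}]\label{T:B}
Fix $r\ge n\ge2$ and $\epsilon>0$. For all sufficiently large $d$ and all $0\le s\le t$, the map $x_n^{t-s}:A_s\to A_t$ is injective if $\dim A_t\ge\dim A_s+\epsilon d^{n-1}$, and surjective if $\dim A_t\le\dim A_s-\epsilon d^{n-1}$.
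\end{introthm}

The proof is an induction on $r$ which needs information about all quotients of $A/x_nA$, and not only its Hilbert function. We show that this module is \emph{balanced}: up to a small error, the proportion of it which survives in any quotient does not increase with the degree. Establishing this property forces us to treat all of the Koszul homology of $I$ at once, which we do in Section~\ref{S:koszul}. As a by-product, the Hilbert function of $A$ is the predicted one outside a window of $o(d)$ degrees (Proposition~\ref{P:window}).

Two further tools are used. In Section~\ref{S:generalform} we show that, on any graded module, the cokernel of a general form of large degree is accounted for to leading order by a quotient module. In Section~\ref{S:vanishing} we turn estimates of size $o(d^{n-1})$ into vanishing statements by differentiating with respect to the coefficients of the forms.

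We stress what is not proved. We do not obtain the equality $\ini(I)=J$, since the monomials within $o(d)$ of the limiting boundary are left undecided. We also do not treat forms of unequal degrees or positive characteristic, and we give no explicit rate of convergence.

\section{Definitions}\label{S:definitions}

Let $\fm=(x_1,\dots,x_n)\subset S$, let $\ell=x_n$, and let $\bar S=S/(\ell)$. Initial ideals are taken for the degree reverse lexicographic order with $x_1>\dots>x_n$. All modules are graded, with finite dimensional pieces, and submodules and quotients are graded. We write $x_+=\max(x,0)$, and $x_+^0$ for the indicator function of $[0,\infty)$.

Forms are called \emph{generic} if their coefficients are algebraically independent over $\bQ$. The initial ideals and ranks considered below are then the same as for general forms over any field of characteristic zero. For each $d$ we choose generic forms $f_1,f_2,\dots$ of degree $d$, and set $I=(f_1,\dots,f_r)$ and $A=S/I$. Let $H_i$ be the homology of the Koszul complex of $f_1,\dots,f_r$, graded so that the differential has degree zero. Thus $H_0=A$.

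A bar denotes the corresponding object for $(n-1,r)$, obtained by setting $\ell=0$; note that the restricted forms are again generic. A superscript $+$ denotes the corresponding object for $(n,r+1)$. With $f=f_{r+1}$, there are exact sequences
\begin{gather}
 0\to H_i/\ell H_i\to\bar H_i\to(0:_{H_{i-1}}\ell)(-1)\to0,\label{E:section}\\
 0\to H_i/fH_i\to H_i^+\to(0:_{H_{i-1}}f)(-d)\to0.\label{E:cone}
\end{gather}

In asymptotic statements, a ``module'' is a sequence of modules indexed by $d$. The integers $n$ and $r$ are fixed, $d\to\infty$, and degrees range over $[-Cd,Cd]$ for an arbitrary fixed $C$. All $o$ and $O$ terms are uniform in these degrees, and in any submodules or quotients that appear. For example, if $n\ge2$ then $\dim(H_i)_t=O(d^{n-1})$, and by \eqref{E:section} the kernel and cokernel of $\ell$ on $H_i$ have dimension $O(d^{n-2})$ in each degree.

\begin{rem}\label{R:fewforms}
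If $r<n$, then $x_n,\dots,x_{r+1}$ is a regular sequence on $A$. The minimal generators of $\ini(I)$ then involve only $x_1,\dots,x_r$, and are those for $r$ generic forms in $r$ variables \cite[Prop.~15.12, Thm.~15.13]{Ei}. This is why we may assume $r\ge n$.
\end{rem}

\begin{defn}\label{D:balanced}
Let $h$ be a positive continuous function on an open interval $U$. An $S$-module $M$ is \emph{balanced on $U$ with profile $h$} if, for every compact $V\subset U$:
\begin{enumerate}
\item $\dim M_t=d^{n-1}(h(t/d)+o(1))$ for $t/d\in V$; and
\item for all quotients $B$ of $M$ and all $s\le t$ with $s/d,t/d\in V$,
\begin{equation}\label{E:balanced}
 \frac{\dim B_t}{\dim M_t}\le\frac{\dim B_s}{\dim M_s}+o(1).
\end{equation}
\end{enumerate}
For $\bar S$-modules, $d^{n-1}$ is replaced by $d^{n-2}$.
\end{defn}

Without its error term, \eqref{E:balanced} says that the Kronecker module $S_{t-s}\otimes M_s\to M_t$ is semistable in the sense of King \cite{Ki}. Shifting degrees by one does not affect the definition. Moreover, the graded dual $M^\vee$, with $(M^\vee)_t=(M_{-t})^*$, is balanced on $-U$ with profile $h(-x)$. Indeed, its quotients are the duals of the submodules of $M$.

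Next, we record the properties of the splines \eqref{E:spline}. Let $c_n(t)$ be the coefficient of $z^t$ in $(1-z^d)^r/(1-z)^n$. Let $\Fr_n(t)=c_n(t)$ if $c_n(0),\dots,c_n(t)$ are all positive, and $\Fr_n(t)=0$ otherwise.

\begin{prop}\label{P:splines}
Let $r\ge n\ge1$ and $F=F_{n,r}$.
\begin{enumerate}
\item $F$ vanishes outside $[0,r]$, and there are $0=\zeta_0<\dots<\zeta_{r-n+1}=r$ such that $(-1)^iF$ is positive and log-concave on $(\zeta_i,\zeta_{i+1})$.
\end{enumerate}
Let $h_i$ be $(-1)^iF$ on this interval and zero elsewhere. Put $h=h_0$, and $h_i=0$ unless $0\le i\le r-n$. Suppose now that $n\ge2$.
\begin{enumerate}[resume]
\item For $0\le i\le r-n$ we have $\bar\zeta_i\le\zeta_i<\bar\zeta_{i+1}<\zeta_{i+1}\le\bar\zeta_{i+2}$. The function $h_i$ is Lipschitz, with derivative $\bar h_i$ on $(\zeta_i,\bar\zeta_{i+1})$ and $-\bar h_{i+1}$ on $(\bar\zeta_{i+1},\zeta_{i+1})$.
\item We have $z_n=\zeta_1\le n$, and
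\[
 h_i^+(x)=\bigl(h_i(x)-h_i(x-1)\bigr)_++\bigl(h_{i-1}(x-1)-h_{i-1}(x)\bigr)_+.
\]
\item $\Fr_n(t)=d^{n-1}(h(t/d)+o(1))$, and $\Fr_n$ first vanishes in degree $(z_n+o(1))d$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (1) and (2) by induction on $n$. For $n=1$, $F$ equals $(-1)^i\binom{r-1}i$ on $[i,i+1)$. Let $n\ge2$. The function $F_{r,r}$ is the $r$-fold convolution of the indicator function of $[0,1)$, and $F$ is its derivative of order $r-n$. So $F$ is supported in $[0,r]$ and is orthogonal to all polynomials of degree less than $r-n$. It therefore changes sign at least $r-n$ times.

On the other hand, $F(x)=\int_0^x\bar F$ is strictly monotone, in alternating directions, on each of the $r-n+2$ intervals $[\bar\zeta_i,\bar\zeta_{i+1}]$, and $F(0)=F(r)=0$. A sign change can thus occur only in the interior of one of the $r-n$ middle intervals. It follows that each of these contains exactly one, and that $F$ has no other zeros in $(0,r)$. This gives the $\zeta_i$ and (2). To the left and right of $\bar\zeta_{i+1}$ we have, respectively,
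\[
 h_i(x)=\int_{\zeta_i}^x\bar h_i\qquad\text{and}\qquad h_i(x)=\int_x^{\zeta_{i+1}}\bar h_{i+1}.
\]
Both integrals are log-concave in $x$ by Pr\'ekopa's theorem \cite{Pr}. The first is increasing and the second is decreasing, so $h_i$ is log-concave.

We prove (3), together with the inequalities $\zeta_{i+1}-\zeta_i\ge1$, by induction on $r$. If $r=n$ then $\zeta_1=n$. Assume the inequalities for $r$. By log-concavity there is $w_i\in[\zeta_i+1,\zeta_{i+1}]$ such that $h_i(x)-h_i(x-1)$ is non-negative for $x\le w_i$ and non-positive for $x\ge w_i$. Put $w_{-1}=0$ and $w_{r-n+1}=r+1$. Then $[w_{i-1},w_i]\supset[\zeta_i,\zeta_i+1]$, and the right hand side $g_i$ of the claimed formula is supported in $[w_{i-1},w_i]$. Since
\[
 \sum_i(-1)^ig_i(x)=F(x)-F(x-1)=F_{n,r+1}(x),
\]
part (1) for $r+1$ gives $\zeta^+_{i+1}=w_i$ and $h_i^+=g_i$. The inequalities for $r+1$ follow, as does $\zeta_1^+\le\zeta_1$.

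For (4), the binomial theorem gives $c_n(t)=d^{n-1}F(t/d)+O(d^{n-2})$. Also $c_n(t)>0$ for $0\le t<d$. If $r>n$ then $F$ changes sign at $z_n$, and if $r=n$ then $c_n(t)=0$ for $t>n(d-1)$. The claim follows.
\end{proof}

\section{Multiplication by a general form}\label{S:generalform}

From here until Section~\ref{S:initial} we assume $n\ge2$, unless stated otherwise. If $B$ is a quotient of $M$ and $f\in S_d$, then
\[
 \dim(M/fM)_t\ge\dim(B/fB)_t\ge\dim B_t-\dim B_{t-d}.
\]
We will show that for general $f$ the best such bound is nearly attained. For an arbitrary space of matrices the analogous statement is false, because the rank and the non-commutative rank may differ \cite{FR}. Our argument is a variant of the Wong sequences of \cite{FR,IKQS}. Commutativity of $S$ enters through the following lemma.

\begin{lem}\label{L:span}
For $0\le i\le c$, the space $\Sym^i(S_d)\otimes S_{d+c}$ is spanned by the tensors $g^i\otimes gP$ with $g\in S_d$ and $P\in S_c$.
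\end{lem}

\begin{proof}
Let $\cE$ be the kernel of the evaluation map $S_d\otimes\cO\to\cO(d)$ on $\bP^{n-1}$. Contraction with the evaluation map gives an exact sequence of vector bundles
\[
 0\to(\Sym^{i+1}\cE)(c)\to\Sym^{i+1}(S_d)\otimes\cO(c)\to\Sym^i(S_d)\otimes\cO(d+c)\to0.
\]
On global sections, the last map sends $g^{i+1}\otimes P$ to $(i+1)\,g^i\otimes gP$, and the tensors $g^{i+1}\otimes P$ span its source. It thus suffices to show that $H^1((\Sym^{i+1}\cE)(c))=0$. The defining sequence of $\cE$ shows that it is $1$-regular. Regularity is subadditive under tensor products of bundles on projective space \cite[Prop.~1.8.9]{La}, so the direct summand $\Sym^{i+1}\cE$ of $\cE^{\otimes(i+1)}$ is $(i+1)$-regular. This gives the vanishing for $c\ge i$.
\end{proof}

\begin{prop}\label{P:generalform}
Let $M$ be an $S$-module and let $d,c\ge1$ and $t$ be integers. Suppose that $\dim M_{t-d+c}\le\mu$, and that the kernel and cokernel of $\ell:M_s\to M_{s+1}$ have dimension at most $\theta$ for $t-d\le s<t+c$. Let $f\in S_d$ maximize the rank of $f:M_{t-d}\to M_t$. Then there is a quotient $B$ of $M$ with
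\[
 \dim(M/fM)_t\le\dim B_t-\dim B_{t-d}+3c\theta+\mu/c.
\]
\end{prop}

\begin{proof}
Let $\kappa$ be the dimension of the kernel of $f$ on $M_{t-d}$. By maximality of the rank, the kernels of $f+g$ form a vector bundle over a neighborhood of $g=0$ in $S_d$. Choose a local frame, and expand each of its members as $u(g)=\sum_iu_i(g)$, where $u_i:S_d\to M_{t-d}$ is a homogeneous polynomial map of degree $i$. The equation $(f+g)u(g)=0$ says that
\begin{equation}\label{E:recursion}
 fu_0=0\qquad\text{and}\qquad g\,u_i(g)=-f\,u_{i+1}(g).
\end{equation}
Let $W_j\subset M_{t-d+c}$ be the span of all $Pu_i(g)$, where $P\in S_c$, $g\in S_d$, $i\le j$, and $u$ belongs to the frame. We claim that
\begin{equation}\label{E:wong}
 S_dW_j\subset fW_{j+1}\qquad\text{for }j\le c.
\end{equation}
Indeed, for $i\le j$ there is a linear map $\Sym^i(S_d)\otimes S_{d+c}\to M_{t+c}$ sending $g^i\otimes G$ to $Gu_i(g)$. By \eqref{E:recursion} it sends $g^i\otimes gP$ to $-fPu_{i+1}(g)$. By Lemma~\ref{L:span}, its entire image therefore lies in $fW_{j+1}$. These images span $S_dW_j$, which proves the claim.

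The $W_j$ increase with $j$, so we can choose $0\le j<c$ with $\dim W_{j+1}\le\dim W_j+\mu/c$. The subspace $W_0$ is killed by $f$. It contains the image under $\ell^c$ of the kernel of $f$ on $M_{t-d}$, so $\dim W_0\ge\kappa-c\theta$. Hence \eqref{E:wong} gives
\[
 \dim S_dW_j\le\dim W_{j+1}-\dim W_0\le\dim W_j+\mu/c-\kappa+c\theta.
\]
Let $W=\{v\in M_{t-d}:\ell^cv\in W_j\}$. Then $\dim W\ge\dim W_j-c\theta$. Since $\ell^cS_dW\subset S_dW_j$, we also have $\dim S_dW\le\dim S_dW_j+c\theta$. Thus
\[
 \kappa\le\dim W-\dim S_dW+3c\theta+\mu/c.
\]
Adding $\dim M_t-\dim M_{t-d}$ to both sides gives the result with $B=M/SW$.
\end{proof}

\begin{cor}\label{C:generalform}
Let $M$ be one of the modules $H_i$ or $A/\ell^jA$, and let $f=f_{r+1}$. Then, uniformly in $j\ge1$,
\[
 \dim(M/fM)_t\le\max_B\bigl(\dim B_t-\dim B_{t-d}\bigr)+O(d^{n-3/2}),
\]
where $B$ ranges over the quotients of $M$.
\end{cor}

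\begin{proof}
The module $M$ is defined over the field generated by the coefficients of $f_1,\dots,f_r$, so $f$ maximizes the rank. We can take $\mu=O(d^{n-1})$ and $\theta=O(d^{n-2})$. For $H_i$ this was noted in Section~\ref{S:definitions}. For $A/\ell^jA$, the cokernel of $\ell$ is $\bar A$, and the kernel is $(\ell^{j-1}A+(0:_A\ell))/\ell^jA$, which is a quotient of $\bar A(1-j)\oplus(0:_A\ell)$. Now take $c=\lceil\sqrt d\rceil$.
\end{proof}

\section{Koszul homology as a balanced module}\label{S:koszul}

We begin by expressing the Hilbert function of a quotient as an integral over its $\ell$-adic layers. The next two lemmas concern an $S$-module $M$, an $\bar S$-module $\bar M$ and real numbers $a<p$ such that:
\begin{enumerate}[label=(\roman*)]
\item $Q=M/\ell M$ is a submodule of $\bar M$, and $\dim\bar M_u=O(d^{n-2})$;
\item $\bar M$ is balanced on $(a,p)$ with profile $q$; and
\item $\dim M_{\lfloor xd\rfloor}=d^{n-1}(m(x)+o(1))$ uniformly for $x\in[a,p]$, where $m(x)=\int_a^xq$.
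\end{enumerate}
Let $B$ be a quotient of $M$. For $k\ge0$, multiplication by $\ell^k$ induces a surjection from $Q$ onto $(\ell^kB/\ell^{k+1}B)(k)$. Its kernel $N^k$ is an $\bar S$-submodule of $\bar M$, and $N^k\subset N^{k+1}$. For an integer $t$ and a real number $v\le t/d$, set
\[
 \varphi_t(v)=1-\frac{\dim N_u^{t-u}}{\dim\bar M_u},\qquad\text{where }u=\lceil vd\rceil.
\]
If $\bar M_u=0$ we put $\varphi_t(v)=0$. Thus $0\le\varphi_t\le1$.

\begin{lem}\label{L:layers}
The following hold uniformly in $B$.
\begin{enumerate}
\item If $a\le x\le\min(t/d,p)$, then
\[
 \dim\ell^{\,t-\lfloor xd\rfloor}B_{\lfloor xd\rfloor}=d^{n-1}\Bigl(\int_a^x\varphi_t(v)q(v)\dd v+o(1)\Bigr).
\]
\item If $s\le t$, $v\le s/d$ and $v\le v'\le v+(t-s)/d$, and if $v,v'$ lie in a fixed compact subset of $(a,p)$, then $\varphi_t(v')\le\varphi_s(v)+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $u_0=\lfloor ad\rfloor$ and $u_1=\lfloor xd\rfloor$. Filtering by powers of $\ell$ gives
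\[
 \dim\ell^{t-u_1}B_{u_1}=\dim\ell^{t-u_0}B_{u_0}+\sum_{u_0<u\le u_1}\bigl(\dim Q_u-\dim N_u^{t-u}\bigr).
\]
The first term on the right is $o(d^{n-1})$ by (iii). Since $\dim Q_u\ge\dim M_u-\dim M_{u-1}$, the sum of the $\dim Q_u$ is at least $d^{n-1}(m(x)+o(1))$. By (i) and (ii), the sum of the $\dim\bar M_u$ equals $d^{n-1}(m(x)+o(1))$. We may therefore replace $Q_u$ by $\bar M_u$ at a total cost of $o(d^{n-1})$. The sum becomes $\sum_u\varphi_t(u/d)\dim\bar M_u$. As $\varphi_t$ is bounded and is constant on each interval $((u-1)/d,u/d]$, part (1) follows from (i) and (ii).

For (2), let $u=\lceil vd\rceil$ and $u'=\lceil v'd\rceil$. Then $u\le u'\le u+t-s$, so $N^{s-u}\subset N^{t-u'}$. Now apply \eqref{E:balanced} to the quotient $\bar M/N^{s-u}$ in degrees $u\le u'$.
\end{proof}

The next lemma is a linear version of the theorem of Harper \cite{Ha} and Hsieh--Kleitman \cite{HK} on normalized matchings in products of posets, in the case where one factor is a chain.

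\begin{lem}\label{L:increasing}
Suppose in addition that $m$ is log-concave, and let $\eta>0$. Then \eqref{E:balanced} holds for $(a+\eta)d\le s\le t\le pd$.
\end{lem}

\begin{proof}
Let $y=s/d$ and $x=t/d$. Define $T:(a,y)\to(a,x)$ by $m(Tv)/m(x)=m(v)/m(y)$. It carries the probability measure $q\dd v/m(y)$ to $q\dd v/m(x)$. Clearly $Tv\ge v$. Log-concavity gives $m(v+x-y)/m(v)\ge m(x)/m(y)$, so $Tv\le v+x-y$.

By Lemma~\ref{L:layers}(2), $\varphi_t(Tv)\le\varphi_s(v)+o(1)$ as long as $v\ge a+\delta$ and $Tv\le p-\delta$, for any fixed $\delta>0$. The remaining $v$ form a set of measure at most
\[
 \frac{m(a+\delta)+m(p)-m(p-\delta)}{m(a+\eta)},
\]
which tends to zero with $\delta$. Therefore
\[
 \frac1{m(x)}\int_a^x\varphi_tq\le\frac1{m(y)}\int_a^y\varphi_sq+o(1).
\]
By Lemma~\ref{L:layers}(1) and (iii), this is \eqref{E:balanced}.
\end{proof}

\begin{thm}\label{T:koszul}
Let $r\ge n\ge1$ and $0\le i\le r-n$.
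\begin{enumerate}
\item If $n\ge2$, then $\dim(H_i)_t=d^{n-1}(h_i(t/d)+o(1))$ for all $t$.
\item $H_i$ is balanced on $(\zeta_i,\zeta_{i+1})$ with profile $h_i$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $I$ has height $n$, the other $H_i$ vanish. If $n=1$, then all of the forms are multiples of $x_1^d$, and $H_i$ is a sum of $\binom{r-1}i$ copies of $(\bC[x_1]/(x_1^d))(-id)$. Multiplication by $x_1$ is bijective between its non-zero pieces, so (2) holds.

Let $n\ge2$ and assume the theorem in $n-1$ variables. For $r=n$ the forms are a regular sequence, and (1) is Proposition~\ref{P:splines}(4). The following two steps complete the induction.

\medskip
\noindent\textit{Step 1, (1) implies (2) for the same $r$:} Let $M=H_i$ and $p=\bar\zeta_{i+1}$. By \eqref{E:section}, Proposition~\ref{P:splines} and the inductive hypothesis, Lemma~\ref{L:increasing} applies with $\bar M=\bar H_i$ and $a=\zeta_i$. This proves \eqref{E:balanced} for $s\le t\le pd$.

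Next, $M^\vee/\ell M^\vee$ is the dual of $0:_M\ell$, so by \eqref{E:section} it is a submodule of $(\bar H_{i+1}(1))^\vee$. The latter is balanced on $(-\zeta_{i+1},-p)$, with profile $\bar h_{i+1}(-x)$ equal to the derivative of $h_i(-x)$. Lemma~\ref{L:increasing} thus applies to $M^\vee$, and dualizing proves \eqref{E:balanced} for $pd\le s\le t$.

Finally, any quotient satisfies $\dim B_{u+1}\le\dim B_u+\dim(M/\ell M)_{u+1}\le\dim B_u+O(d^{n-2})$. So \eqref{E:balanced} also holds for $s=\lfloor pd\rfloor$ and $t=\lceil pd\rceil$. Combining the three inequalities gives (2).

\medskip
\noindent\textit{Step 2, (1) and (2) for $r$ imply (1) for $r+1$:} Let $M=H_i$ and let $B$ be a quotient. We claim that
\begin{equation}\label{E:hall}
 \dim B_t-\dim B_{t-d}\le(\dim M_t-\dim M_{t-d})_++o(d^{n-1}).
\end{equation}
Given $\epsilon>0$, choose a compact $V\subset(\zeta_i,\zeta_{i+1})$ outside of which $h_i<\epsilon$. If $t/d$ and $t/d-1$ both lie in $V$, then \eqref{E:hall} follows from \eqref{E:balanced}. Otherwise, we use
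\[
 \dim B_t\le\dim M_t=(\dim M_t-\dim M_{t-d})_++\min(\dim M_t,\dim M_{t-d}),
\]
where the minimum is at most $(\epsilon+o(1))d^{n-1}$. This proves the claim.

By Corollary~\ref{C:generalform} and \eqref{E:hall}, the rank of $f_{r+1}:M_{t-d}\to M_t$ is within $o(d^{n-1})$ of $\min(\dim M_{t-d},\dim M_t)$. Now (1) for $r+1$ follows from \eqref{E:cone} and Proposition~\ref{P:splines}(3).
\end{proof}

\section{Estimates for powers of a linear form}\label{S:powers}

Put $p=z_{n-1}$ and $q=\bar h$. Recall that $h$ is strictly increasing on $[0,p]$, where it is the integral of $q$, and strictly decreasing on $[p,z_n]$. Our goal in this section is the leading order version of Theorem~\ref{T:B}.

\begin{thm}\label{T:powers}
For $0\le s\le t$,
\[
 \dim\bigl(A_t/\ell^{t-s}A_s\bigr)=d^{n-1}\Bigl(\bigl(h(t/d)-h(s/d)\bigr)_++o(1)\Bigr).
\]
\end{thm}

The form $\ell^{t-s}$ is far from general, so Section~\ref{S:generalform} does not apply to it. We will instead divide by $\ell^{t-s}$ first, and by the last generic form afterwards. This requires the following bound.

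\begin{lem}\label{L:truncated}
Assume Theorem~\ref{T:powers} for $(n,r)$. Let $0\le s<t$, put $y=s/d$ and $x=t/d$, and let $B$ be a quotient of $A/\ell^{t-s}A$. Then
\[
 \dim B_t-\dim B_{t-d}\le d^{n-1}\Bigl(\bigl(h^+(x)-h^+(y)\bigr)_++o(1)\Bigr).
\]
\end{lem}

\begin{proof}
For real $w$, let $\sigma(w)$ be the unique point of $[0,p]$ with $h(\sigma(w))=h(w)$. Note that $\sigma(w)\le w_+$. By Theorem~\ref{T:koszul}, we may apply Lemma~\ref{L:layers} to $M=A$, $\bar M=\bar A$, $a=0$, and the quotient $B$ of $A$.

Let $u=\lfloor\sigma(x)d\rfloor$. By assumption, $\ell^{t-u}A_u$ has codimension $o(d^{n-1})$ in $A_t$, so the same is true of $\ell^{t-u}B_u$ in $B_t$. Also $N^k=\bar A$ for $k\ge t-s$, so $\varphi_t(v)=0$ for $v\le y$. If $y\ge\sigma(x)$, then Lemma~\ref{L:layers}(1) gives $\dim B_t=o(d^{n-1})$, and we are done. Otherwise it gives
\begin{equation}\label{E:twointegrals}
 d^{1-n}\bigl(\dim B_t-\dim B_{t-d}\bigr)\le\int_y^{\sigma(x)}\varphi_tq-\int_0^{\sigma(x-1)}\varphi_{t-d}\,q+o(1),
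\end{equation}
where the second integral is absent if $x\le1$.

We compare the two integrals by a change of variables. By Proposition~\ref{P:splines}(3), we have $h^+(w)=(h(w)-h(w-1))_+$, and for $w\le p$ the positive part may be omitted. Put
\[
 \gamma=\min\bigl(h^+(x),h^+(y)\bigr).
\]
Since $h^+$ is log-concave, $h^+\ge\gamma$ on $[y,x]$. For $v\in(y,\sigma(x))$ we have $h(v)-\gamma>h(y)-h^+(y)\ge0$. There is thus a unique $Tv\in(0,v]$ with
\[
 h(Tv)=h(v)-\gamma.
\]
The map $T$ is injective and preserves the measure $q\dd v$. Moreover, $h(Tv)\ge h(v)-h^+(v)=h(v-1)$, so
\begin{equation}\label{E:displacement}
 Tv\le v\le Tv+1.
\end{equation}

Let $E$ be the set of $v\in(y,\sigma(x))$ with $Tv\ge\sigma(x-1)$. Such $v$ satisfy $h(x-1)+\gamma\le h(v)<h(x)$, and hence
\[
 \int_E\varphi_tq\le\bigl(h(x)-h(x-1)-\gamma\bigr)_+=\bigl(h^+(x)-h^+(y)\bigr)_+.
\]
For $v\notin E$ we have $0<Tv<\sigma(x-1)\le x-1$. By \eqref{E:displacement} and Lemma~\ref{L:layers}(2), $\varphi_t(v)\le\varphi_{t-d}(Tv)+o(1)$ provided that $Tv\ge\delta$ and $v\le p-\delta$, for any fixed $\delta>0$. The remaining $v$ have measure at most $h(\delta)+h(p)-h(p-\delta)$, which tends to zero with $\delta$. So the integral of $\varphi_tq$ over the complement of $E$ is at most $\int_0^{\sigma(x-1)}\varphi_{t-d}\,q+o(1)$. Substituting into \eqref{E:twointegrals} proves the lemma.
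\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:powers}]
We may assume $s<t$. The left hand side is at least $(\dim A_t-\dim A_s)_+$, so by Theorem~\ref{T:koszul} only the upper bound needs proof. We use induction on $r$.

By Stanley's theorem \cite{St}, every power of $x_1+\dots+x_n$ has maximal rank in every degree on $S/(x_1^d,\dots,x_n^d)$. After a change of coordinates, semicontinuity gives the same for $\ell$ on $A$ when $r=n$. This is the base case.

For the inductive step, let $M=A/\ell^{t-s}A$. Then $A^+_t/\ell^{t-s}A^+_s=(M/f_{r+1}M)_t$, and the required bound follows from Corollary~\ref{C:generalform} and Lemma~\ref{L:truncated}.
\end{proof}

\section{From estimates to vanishing}\label{S:vanishing}

In this section we replace $\bC$ by the algebraic closure $k$ of the field generated by the coefficients of $f_1,\dots,f_r$. This changes no dimensions. We first show that a small module is killed by a form of low degree.

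\begin{lem}\label{L:annihilator}
Let $M$ be an $S$-module with $\dim M_{\tau+b}<\dim S_b$. Then some non-zero form of degree $2b$ kills $M_\tau$.
\end{lem}

\begin{proof}
Choose $v\in M_\tau$ maximizing the rank of the map $S_b\to M_{\tau+b}$, $P\mapsto Pv$, and choose $P\ne0$ in its kernel. In a linear space of linear maps, every member sends the kernel of a member of maximal rank into the image of that member. So for each $w\in M_\tau$ there is $P'\in S_b$ with $Pw=P'v$. Then $P^2w=P'Pv=0$.
\end{proof}

Next, we enlarge the annihilator by differentiation. Lowering multiplicities by differentiating in the parameters of a family is the method of Ein--K\"uchle--Lazarsfeld \cite{EKL}. The derivations of type (a) below come from the linear syzygies of $S_d$, which play a related role in Flenner's restriction theorem \cite{Fl}.

\begin{lem}\label{L:derivations}
Let $H$ be a Koszul homology module of $(f_1,\dots,f_r)$ or of $(f_1,\dots,f_r,\ell^j)$. Suppose that a non-zero form $G$ of degree $a\ge1$ kills $H_e$ for $\tau\le e\le\tau+a$. Then $\ell^a\fm^{2na}$ kills $H_\tau$. In the first case, $\fm^{3na}$ kills $H_\tau$.
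\end{lem}

Here $H_e$ and $H_\tau$ denote graded pieces of $H$.

\begin{proof}
Write $f_i=\sum_wc_{i,w}w$, where $w$ runs over the monomials of degree $d$. The derivation $\partial_{i,w}=\partial/\partial c_{i,w}$ extends uniquely to $k$, and acts on $S$ coefficientwise. For $g=\sum g_ww\in S_d$ put $\partial_{i,g}=\sum g_w\partial_{i,w}$. This sends $f_i$ to $g$ and kills the other forms. Consider the following derivations of $S$:
\begin{enumerate}[label=(\alph*)]
\item $x_\alpha\partial_{i,x_\beta w}-x_\beta\partial_{i,x_\alpha w}$, for $w$ a monomial of degree $d-1$;
\item $\partial_{i,f_{i'}}$, for $1\le i,i'\le r$; and
\item $x_\alpha\,\partial/\partial x_\beta-\sum_i\partial_{i,\,x_\alpha\partial f_i/\partial x_\beta}$, for $\beta<n$ or $\alpha=\beta=n$.
\end{enumerate}
Each such $D$ raises degrees by $0$ or $1$. It sends each $f_i$ to zero or to some $f_{i'}$, and it sends $\ell$ to $0$ or $\ell$. Letting $D$ act on the exterior generators as it acts on $f_1,\dots,f_r,\ell^j$ extends it to a derivation of either Koszul complex which commutes with the differential. So $D$ acts on $H$, and $(DP)v=D(Pv)-P(Dv)$ for $P\in S$ and $v\in H$. By induction on $l$, the form $D_1\cdots D_lG$ kills $H_e$ for $\tau\le e\le\tau+a-l$.

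Write $G=\ell^bG'$ with $\ell\nmid G'$, and let $\mathfrak a$ be the ideal generated by all $D_1\cdots D_lG'$ with $0\le l\le a$. Since $D(\ell^bP)$ equals $\ell^bDP$ or $\ell^b(D+b)P$, the forms $D_1\cdots D_lG$ with $l\le a$ generate $\ell^b\mathfrak a$. Thus $\ell^a\mathfrak a$ kills $H_\tau$.

We claim that $\mathfrak a$ has no zero $\xi\in k^n\setminus\{0\}$. Write each $D$ as $\sum P_\beta\,\partial/\partial x_\beta+\sum Q_{i,w}\partial_{i,w}$ with $P_\beta,Q_{i,w}\in S$, and let $D|_\xi\in k^n\oplus S_d^{\oplus r}$ be the vector of values of these coefficients at $\xi$. The vectors of type (a) span the hyperplane $\{g:g(\xi)=0\}$ in each copy of $S_d$. Since $r\ge n$, some $f_{i'}$ is non-zero at $\xi$, so types (a) and (b) together span $S_d^{\oplus r}$.

Suppose first that $\xi_n\ne0$. Including type (c), the vectors $D|_\xi$ then span $k^n\oplus S_d^{\oplus r}$. Let $\nu(D)\in k^n$ have coordinates
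\[
 \nu_\beta(D)=\bigl(D(x_\beta-\xi_\beta)\bigr)(\xi)=P_\beta(\xi)-\sum_{i,w}Q_{i,w}(\xi)\,\partial_{i,w}(\xi_\beta).
\]
This is the image of $D|_\xi$ under a surjective linear map, so the $\nu(D)$ span $k^n$. Let $P$ be a polynomial vanishing to order exactly $\mu\ge1$ at $\xi$. The term of order $\mu-1$ of $DP$ at $\xi$ is the derivative of the lowest order term of $P$ in the direction $\nu(D)$. Hence some $DP$ vanishes to order exactly $\mu-1$. As $G'$ vanishes to order at most $a$, some generator of $\mathfrak a$ is non-zero at $\xi$.

If $\xi_n=0$, we make the same argument in $\bar S$. The derivations descend to $\bar S$, the image of $G'$ is non-zero, and the vectors $D|_\xi$ span $k^{n-1}\oplus S_d^{\oplus r}$. This proves the claim.

The ideal $\mathfrak a$ is generated in degrees at most $2a$. By the claim, it contains a regular sequence of $n$ forms of degree $2a$, and hence contains $\fm^{2na}$. This proves the first assertion. For the sequence $(f_1,\dots,f_r)$, any variable can play the role of $\ell$, and $\fm^{3na}\subset(x_1^a,\dots,x_n^a)\fm^{2na}$.
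\end{proof}

\begin{lem}\label{L:socle}
Let $K$ be the Koszul complex of $(f_1,\dots,f_r)$ or of $(f_1,\dots,f_r,\ell^j)$, and let $d_0$ be $d$ or $\min(d,j)$ respectively. Let $t_1$ be the initial degree of $H_1(K)$. Then $H_i(K)$ vanishes in degrees less than $t_1+d_0$ for $i\ge2$. If $t_1\le nd$, then $H_1(K)$ has no socle in degrees less than $t_1+d_0-n$.
\end{lem}

\begin{proof}
Regard $S$ as a graded module over a polynomial ring $R$ whose variables act as the members of the sequence. Then $H_i(K)=\Tor_i^R(S,k)$. The variables of $R$ have degree at least $d_0$, so initial degrees in a minimal free resolution of $S$ over $R$ increase by at least $d_0$ at each step. This proves the first assertion.

Let $e<t_1+d_0$, and write $H_1(K)=Z/Z'$, where $Z$ and $Z'$ are the cycles and boundaries in $K_1$. The socle of $H_1(K)$ in degree $e-n$ is $\Tor_n^S(H_1(K),k)_e$. Since $Z$ has no socle, this injects into $\Tor_{n-1}^S(Z',k)_e$. By the first assertion, the complex $\cdots\to K_3\to K_2$ resolves $Z'$ in degrees at most $e$. So the last group is a subquotient of $(K_{n+1}\otimes_Sk)_e$. This vanishes, because the generators of $K_{n+1}$ have degree at least $nd+d_0>e$.
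\end{proof}

\begin{prop}\label{P:window}
Let $r\ge n\ge1$ and $\epsilon>0$. For all sufficiently large $d$:
\begin{enumerate}
\item $A_t=0$ for $t\ge(z_n+\epsilon)d$; and
\item $(H_1)_t=0$ for $t\le(z_n-\epsilon)d$.
\end{enumerate}
Consequently, $\dim A_t=\Fr_n(t)$ whenever $|t/d-z_n|\ge\epsilon$.
\end{prop}

\begin{proof}
This is clear for $n=1$, so let $n\ge2$. Let $b=\lceil\eta d\rceil$, where $\eta>0$ is fixed and small in terms of $\epsilon$ and $n$. Since $\dim S_b$ is of order $d^{n-1}$, Lemma~\ref{L:annihilator} applies whenever $\dim M_{\tau+b}=o(d^{n-1})$.

For (1), let $\tau=\lceil z_nd\rceil$. By Theorem~\ref{T:koszul} and Lemma~\ref{L:annihilator}, a non-zero form of degree $2b$ kills $A_\tau$, and hence kills $A_e$ for all $e\ge\tau$. By Lemma~\ref{L:derivations}, $A_{\tau+6nb}=0$.

For (2), suppose that the initial degree $t_1$ of $H_1$ is at most $(z_n-\epsilon)d$. Then $t_1\le nd$, so by Lemma~\ref{L:socle}, $H_1$ has no socle in degrees at most $t_1+6nb$. By Theorem~\ref{T:koszul}, $H_1$ has dimension $o(d^{n-1})$ in degree $t_1+3b$. Hence a non-zero form $G$ of degree $2b$ kills $H_1$ in degree $t_1+2b$. If $v\in H_1$ has degree $e\le t_1+2b$, then $Gv$ is killed by $\fm^{t_1+2b-e}$, and the absence of socle forces $Gv=0$. By Lemma~\ref{L:derivations}, $\fm^{6nb}$ kills $(H_1)_{t_1}$. This produces socle in degree less than $t_1+6nb$, a contradiction.

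By (2) and Lemma~\ref{L:socle}, the Koszul complex resolves $A$ in degrees $t\le(z_n-\epsilon)d$, so $\dim A_t=c_n(t)$ there. The last assertion now follows from Proposition~\ref{P:splines}(4).
\end{proof}

Applying Proposition~\ref{P:window} in $n-1$ variables and using \eqref{E:section}, we find that for each $\delta>0$ and all large $d$,
\begin{equation}\label{E:weak}
 \ell:A_{e-1}\to A_e\ \text{ is injective for }e\le(p-\delta)d\ \text{ and surjective for }e\ge(p+\delta)d.
\end{equation}

\begin{thm}\label{T:lefschetz}
Let $r\ge n\ge2$ and $\epsilon>0$. For all sufficiently large $d$ and all $0\le s\le t$, the map $\ell^{t-s}:A_s\to A_t$ is surjective if $\dim A_t\le\dim A_s-\epsilon d^{n-1}$, and injective if $\dim A_t\ge\dim A_s+\epsilon d^{n-1}$.
\end{thm}

\begin{proof}
We may assume $t\le nd$, since $A_t=0$ otherwise. Put $j=t-s$, $x=t/d$ and $y=s/d$. We use repeatedly that $h$ is Lipschitz. Let $\delta\in(0,1)$ be small in terms of $\epsilon$, let $\eta>0$ be small in terms of $\delta$, and put $b=\lceil\eta d\rceil$.

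\medskip
\noindent\textit{Case 1, $\dim A_t\le\dim A_s-\epsilon d^{n-1}$:} Here $h(x)\le h(y)-\epsilon/2$, so $x\ge p+2\delta$ and $y\ge\delta$. Let $M=A/\ell^jA$ and $\tau=t-(4n+2)b$. As $\eta$ is small, we have $\tau+b-j\ge0$ and $h((\tau+b)/d)\le h((\tau+b-j)/d)$. Theorem~\ref{T:powers} therefore gives $\dim M_{\tau+b}=o(d^{n-1})$. By Lemma~\ref{L:annihilator}, a non-zero form of degree $2b$ kills $M_e$ for all $e\ge\tau$.

The module $M$ is the zeroth Koszul homology of $(f_1,\dots,f_r,\ell^j)$. By Lemma~\ref{L:derivations}, $\ell^{2b}\fm^{4nb}$ kills $M_\tau$; that is, $\ell^{2b}M_{t-2b}=0$. On the other hand, \eqref{E:weak} shows that $\ell^{2b}M_{t-2b}=M_t$. Thus $M_t=0$, as required.

\medskip
\noindent\textit{Case 2, $\dim A_t\ge\dim A_s+\epsilon d^{n-1}$:} Here $h(x)\ge h(y)+\epsilon/2$, so
\[
 j\ge\delta d,\qquad y\le p-2\delta,\qquad x\le z_n-2\delta.
\]
Let $H$ be the first Koszul homology of $(f_1,\dots,f_r,\ell^j)$. By Proposition~\ref{P:window}(2), the surjection $H\to(0:_A\ell^j)(-j)$ is an isomorphism in degrees at most $t+3b$. Suppose that $\ell^j$ is not injective on $A_s$. Then the initial degree $t_1$ of $H$ satisfies $j\le t_1\le t$.

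We have $h(e/d)\ge h((e-j)/d)$ for $e=t+3b$, since $\eta$ is small. The same inequality follows for all smaller $e$, because $h$ is unimodal with its maximum at $p$ and $(s+3b)/d\le p$. By Theorems~\ref{T:koszul} and~\ref{T:powers}, $H$ therefore has dimension $o(d^{n-1})$ in degree $t_1+3b$. By Lemma~\ref{L:socle}, it has no socle in degrees at most $t_1+6nb$.

As in the proof of Proposition~\ref{P:window}(2), a non-zero form of degree $2b$ now kills $H$ in all degrees at most $t_1+2b$. Let $v\in H$ be non-zero of degree $t_1$. Lemma~\ref{L:derivations} gives $\fm^{4nb}\ell^{2b}v=0$, and the absence of socle gives $\ell^{2b}v=0$. So $\ell^{2b}$ kills a non-zero element of $A_{t_1-j}$. This contradicts \eqref{E:weak}, since $t_1-j+2b\le s+2b\le(p-\delta)d$.
\end{proof}

\section{The initial ideal}\label{S:initial}

A finite dimensional graded $\bC[\ell]$-module is a direct sum of cyclic modules, which we call its \emph{strings}. A string which is non-zero exactly in degrees $b,\dots,t-1$ is said to have \emph{type $[b,t)$}. The types which occur are determined by the ranks of the powers of $\ell$ between graded pieces.

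\begin{lem}\label{L:strings}
Let $n\ge2$, and let $A'$ be an Artinian quotient of $S$, depending on $d$. Suppose that:
\begin{enumerate}[label=(\roman*)]
\item $\dim A'_t=d^{n-1}(h(t/d)+o(1))$;
\item $A'$ satisfies the conclusion of Theorem~\ref{T:lefschetz} for every $\epsilon>0$; and
\item every string of type $[b,t)$ has $b/d\le z_{n-1}+o(1)$ and $z_{n-1}-o(1)\le t/d\le z_n+o(1)$.
\end{enumerate}
Then every string of type $[b,t)$ satisfies $t/d=e_n(b/d)+o(1)$.
\end{lem}

\begin{proof}
The map $\ell^{t-b}:A'_b\to A'_t$ is not injective, so (i) and (ii) give $h(t/d)\le h(b/d)+o(1)$. If $b\ge1$, then $\ell^{t-b}:A'_{b-1}\to A'_{t-1}$ is not surjective, which gives $h(t/d)\ge h(b/d)-o(1)$. The latter inequality is trivial if $b=0$. By (iii), moving $b/d$ and $t/d$ by $o(1)$ places them in $[0,z_{n-1}]$ and $[z_{n-1},z_n]$ respectively. The result follows because the restriction of $h$ to the second interval has a continuous inverse.
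\end{proof}

For a monomial ideal $L\subset S$, write $L^{(m)}=L\cap\bC[x_1,\dots,x_m]$. If $S/L$ is Artinian, then the strings of $\bC[x_1,\dots,x_m]/L^{(m)}$ with respect to $x_m$ are generated by the monomials $w\notin L$ in $x_1,\dots,x_{m-1}$. The string of $w$ has type $[\deg w,t_m(w))$, where $t_m(w)$ is the least degree of a monomial $wx_m^j\in L$.

\begin{thm}\label{T:shape}
Let $r\ge n\ge1$ and $L=\ini(I)$. For $1\le m\le n$ and all monomials $w\notin L$ in $x_1,\dots,x_{m-1}$,
\begin{equation}\label{E:shape}
 t_m(w)/d=e_m(\deg w/d)+o(1).
\end{equation}
Consequently, statements (1) and (2) of Theorem~\ref{T:A} hold for $L$.
\end{thm}

\begin{proof}
For the reverse lexicographic order, one has $\ini(I+(\ell))=\ini(I)+(\ell)$ and $\ini(I:\ell^j)=\ini(I):\ell^j$ \cite[Prop.~15.12]{Ei}. By the first identity, $L^{(m)}$ is the initial ideal of $r$ generic forms in $m$ variables. We may therefore assume $m=n$. If $n=1$ then $L=(x_1^d)$, so let $n\ge2$.

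By the second identity, the powers of $\ell$ have the same ranks on $S/L$ as on $A$. The two algebras thus have strings of the same types. Now Lemma~\ref{L:strings} applies to $A$: condition (i) is Theorem~\ref{T:koszul}, (ii) is Theorem~\ref{T:lefschetz}, and (iii) follows from \eqref{E:weak} and Proposition~\ref{P:window}(1). This proves \eqref{E:shape}.

Take $d$ so large that the error in \eqref{E:shape} is less than $\epsilon$. Given $u=x_1^{a_1}\cdots x_n^{a_n}$, put $u_m=x_1^{a_1}\cdots x_m^{a_m}$ and $u_0=1$. If $u_{m-1}\notin L$, then $u_m\notin L$ if and only if $\deg u_m<t_m(u_{m-1})$. Under the hypothesis of (1), induction on $m$ gives $u\notin L$. Under the hypothesis of (2), either $u_{m-1}$ or $u_m$ lies in $L$, and so $u\in L$.
\end{proof}

We also obtain an approximate form of the almost reverse lexicographic property itself.

\begin{cor}\label{C:generators}
Let $\epsilon>0$ and let $d$ be sufficiently large. Let $u$ be a minimal generator of $\ini(I)$, and let $x_m$ be the last variable dividing $u$. Then $|y_m(u)-e_m(y_{m-1}(u))|<\epsilon$. If $v>u$ is a monomial of the same degree, then $vx_m^{\lceil\epsilon d\rceil}\in\ini(I)$.
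\end{cor}

\begin{proof}
By minimality, $u_{m-1}\notin\ini(I)$ and $\deg u=t_m(u_{m-1})$. So \eqref{E:shape} gives the first assertion, even with $\epsilon/2$ in place of $\epsilon$. The monomial $v$ involves only $x_1,\dots,x_m$, and $y_{m-1}(v)\ge y_{m-1}(u)$. Since $e_m$ is non-increasing, $y_m(v)+\epsilon\ge e_m(y_{m-1}(v))+\epsilon/2$. Now apply Theorem~\ref{T:shape}.
\end{proof}

\begin{ex}
Consider four generic forms in four variables. Then $(z_1,z_2,z_3,z_4)=(1,\tfrac43,2,4)$. On the intervals $[0,z_{m-1}]$ we have $e_2(y)=(4-y)/3$, $e_4(y)=4-y$, and
\[
 e_3(y)=\begin{cases}\tfrac13\bigl(4+\sqrt{4-3y^2}\bigr)&0\le y\le1,\\[2pt] \tfrac83-y&1\le y\le\tfrac43.\end{cases}
\]
In particular, the limit shape is not a polytope.
\end{ex}

\subsection*{Comparison with the conjectured ideal}

Recall that $J$ is the almost reverse lexicographic ideal for which $S/J$ has Hilbert function $\Fr_n$. The Lefschetz properties of such ideals are well known \cite{HW,Pa}; we include the short argument that we need.

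\begin{prop}\label{P:predicted}
The conclusions of Theorem~\ref{T:shape} also hold for $L=J$. Only $o(d^n)$ monomials lie in exactly one of $\ini(I)$ and $J$.
\end{prop}

\begin{proof}
If $n=1$ then $J=(x_1^d)$. Let $n\ge2$, and let $w\notin J$ be a monomial in $x_1,\dots,x_{n-1}$. Write $t=t_n(w)=\deg w+j$. The monomial $w\ell^j$ is divisible by a minimal generator of $J$, necessarily of the form $w'\ell^j$. If $w'\ne w$, choose $i<n$ such that $w'x_i$ divides $w$. Then $w'x_i\ell^{j-1}>w'\ell^j$ lies in $J$ and divides $w\ell^{j-1}$, which is absurd. So $w\ell^j$ is a minimal generator, and $J$ contains every monomial of degree $t$ which is not divisible by $\ell^j$.

It follows that the strings of $S/J$ are nested: if types $[b,t)$ and $[b',t')$ occur with $b<b'$, then $t'\le t$. A power of $\ell$ which failed to be both injective and surjective between two graded pieces would produce strings with $b<b'$ and $t<t'$. Hence every power of $\ell$ has maximal rank on $S/J$.

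In particular, $\bar S/J^{(n-1)}$ has Hilbert function $(\Fr_n(t)-\Fr_n(t-1))_+$. This agrees with $\Fr_{n-1}(t)$ up to and including the first degree $t_0$ in which the latter vanishes, and both functions vanish from then on. Since $J^{(n-1)}$ is almost reverse lexicographic, it is the conjectured ideal in $n-1$ variables. By induction, it suffices to prove \eqref{E:shape} for $m=n$.

Consider a string of type $[b,t)$. Then $b<t_0$. Also $\ell:(S/J)_{t-1}\to(S/J)_t$ is not injective, so it is surjective, and $t\ge t_0$. Finally, $\Fr_n(t-1)>0$. By Proposition~\ref{P:splines}(4), or directly if $n=2$, we have $t_0=(z_{n-1}+o(1))d$. The same proposition now shows that all hypotheses of Lemma~\ref{L:strings} hold for $S/J$. This proves \eqref{E:shape}, and statements (1) and (2) follow as before.

For large $d$, a monomial $u$ lying in exactly one of the two ideals therefore has degree $O(d)$ and satisfies $|y_m(u)-e_m(y_{m-1}(u))|<\epsilon$ for some $m$. There are $O(\epsilon d^n)$ such monomials, and $\epsilon>0$ is arbitrary.
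\end{proof}

The hypothesis of equal degrees is essential to our proof of Theorem~\ref{T:koszul}. For unequal degrees, the Koszul homology in one variable is a sum of cyclic modules generated in different degrees, and need not be balanced. By contrast, the conjectured ideal is defined for all degrees, which leads to the following question.

\begin{quest}
Fix $\lambda_1,\dots,\lambda_r>0$, and let $I$ be generated by generic forms of degrees $\lceil\lambda_id\rceil$. Do $\ini(I)$ and $J$ have the same limit shape as $d\to\infty$?
\end{quest}

\end{document}
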